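# Exact reduction and Borel summability for any number of coalescing turning points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce $w''=(u^2f+g)w$ exactly to an equation with a polynomial potential, on a domain that contains any number of complex turning points and extends to the singularities of the equation. The reduction preserves all connection coefficients. Its expansion has remainder at most $C^NN!\,|u|^{-N}$, uniformly through every coalescence. It is Borel summable when the domain is bounded by horizontal trajectories. For two turning points this removes the connection-coefficient hypothesis from a theorem of Dunster. We also show that this hypothesis is false in general, and we give its correct form.

## 1. Introduction

Consider
$$w''=\{u^2f(z)+g(z)\}\,w,\qquad u\to\infty, \tag{1}$$
where zeros of $f$, the turning points, may merge as parameters vary.

**Known results.**

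- Olver [O1] gave uniform leading-order approximations by parabolic cylinder functions for two coalescing turning points.
- Dunster [D, Thm. 4.3] obtained full expansions in complex domains for two real turning points and real $u$. He assumes that a ratio of connection coefficients has an expansion in powers of $1/u$, uniformly up to coalescence [D, (4.22)]. For general equations he proves this only when the turning points stay apart.
- Lynn and Keller [LK] constructed formal expansions for several turning points. Sibuya [S1] and Hulek [H] proved local analytic reductions at one turning point of any order.
- Factorial bounds for the *formal* reduction are due to Aoki, Kawai and Takei [AKT] for a merging pair, and to Getmanenko [G] for one zero of any order.
- Borel summability of the reduction is due to Kamimoto and Koike [KK] for a simple turning point, and to Sasaki [Sa] for two simple turning points joined by a Stokes line. Recently, [AMNO] proved summability at the double turning point of the Painlevé I Lax pair, using isomonodromy.

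**New results.** Theorem 1 gives an exact global reduction for any number of complex turning points of any multiplicities, and for complex $u$. It includes uniform remainder bounds of optimal Gevrey order and uniform Borel summability. Theorem 2 verifies its hypotheses for unfoldings of a zero of any order. Theorem 3 treats Dunster's setting. To my knowledge, summability of the reduction was not known for three or more turning points, nor uniformly through the coalescence of two.

We use a $u$-dependent change of variable, as in Cherry [C] and [AKT]. The idea of estimating holomorphic coefficient functions on a contour around the turning points comes from [DGS] and [D]. The main new step is Lemma 5, which inverts the full third-order linearised operator by the maximum principle and a dimension count. Unlike the local theorems of [S1] and [H], our results need a global hypothesis on the domain.

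## 2. Statements

Write $h=1/u$ and $\langle\zeta\rangle=1+|\zeta|$. As in [O1], we work in Liouville normal form:
$$h^2W''=\{P(\zeta)+h\psi(\zeta,h)\}\,W. \tag{2}$$
Here $P$ is a monic polynomial of degree $m\ge1$. Put $n=m+2$ and $d\xi=\sqrt P\,d\zeta$. For $j\in\mathbb Z/n$, let $\xi_j\sim\frac2n(\zeta e^{-2\pi ij/n})^{n/2}$ be a branch of $\xi$ for large $\zeta$ near the ray $\arg\zeta=2\pi j/n$.

Fix $0\le\theta<\pi/2$. A *$\theta$-path* is a piecewise smooth path, avoiding the zeros of $P$, on which $|\arg d\xi|\le\theta$. These are the usual progressive paths, with a bound on the slope. The $0$-paths are the horizontal trajectories.

**Definition.** Let $\rho\ge2$, and let $\Pi\subset\Omega\subset\mathbb C$ be simply connected domains. The triple $(P,\Pi,\Omega)$ is *$(\theta,\rho)$-admissible* if the following hold.

- **(A1) Sides.** $\Pi$ is bounded by $n$ disjoint simple $\theta$-paths, each tending to $\infty$ at both ends.
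- **(A2) Arms.** Apart from a bounded set, $\Pi$ is the union of $n$ arms. Arm $j$ lies in $|\arg\zeta-2\pi j/n|<\pi/n$, and $\xi_j$ maps it conformally onto $\{x+iy:x>x_0,\ b_j^-(x)<y<b_j^+(x)\}$. The functions $b_j^-<b_j^+$ have slopes of modulus at most $\tan\theta$.
- **(A3) Core.** Some Jordan curve $\Gamma\subset\Pi\cap\{|\zeta|\le\rho\}$ of length at most $\rho$ encloses all zeros of $P$ and has distance at least $1/\rho$ from them. Each $\zeta\in\Pi$ is joined to $\Gamma$ in $\Pi$ by a path of length at most $\rho\langle\zeta\rangle$.
- **(A4) Margins.** $\Omega$ contains the disc of radius $\rho^{-1}\langle\zeta\rangle^{-m/2}$ about each $\zeta\in\overline\Pi$. Some $\zeta_*$ with $|\zeta_*|\le\rho$ has distance at least $1/\rho$ from $\Pi$.

Nothing is assumed about the distances between the zeros, their multiplicities, or Stokes lines joining them. Every $P$ has such a polygon $\Pi$ with $\theta=0$: remove $\{\operatorname{Im}\xi\ge\delta\}$ from each of the $n$ half-plane domains $\{\operatorname{Im}\xi>0\}$ of $P\,d\zeta^2$ (see [St]).

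Put $|F|_{k,E}=\sup_E\langle\zeta\rangle^{-k}|F|$. Our unknowns are pairs $X=(v,q)$, where $v$ is holomorphic and $q$ is a polynomial of degree at most $m-2$ (so $q=0$ if $m=1$). With $|q|$ the largest modulus of a coefficient, set
$$\mu_E(X)=|v|_{1,E}+|v'|_{0,E}+|q|.$$
Finally, let
$$\ell(u)=\min_{|\vartheta|\le\theta}\operatorname{Re}(ue^{i\vartheta}),\qquad S_j(u)=\Big\{\zeta:\big|\arg u+\tfrac n2\big(\arg\zeta-\tfrac{2\pi j}n\big)\big|<\tfrac\pi2\Big\}.$$

**Theorem 1.** *Let $(P,\Pi,\Omega)$ be $(\theta,\rho)$-admissible. Let $\psi$ be holomorphic on $\Omega\times\{|h|<1/\rho\}$, with $|\psi|\le M\langle\zeta\rangle^m$. There are constants $C,\ell_0$, depending only on $m,\theta,\rho,M$, and a pair $X=(v,q)$, holomorphic for $\zeta\in\Pi$ and $u\in\mathcal U=\{\ell(u)>\ell_0\}$, with the following properties. Write $\varphi=\zeta+v$.*

**(a) Exact reduction.** *The formula*
$$W=(\varphi')^{-1/2}\,Y(\varphi) \tag{3}$$
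*is a Wronskian-preserving isomorphism from the solutions of $h^2Y''=(P+q)Y$ onto those of (2). The solution $W$ decays in arm $j$ if and only if $Y$ decays in $S_j(u)$. Hence the $n$ recessive solutions of the two equations satisfy exactly the same connection formulas.*

**(b) Remainder bounds.** *There are pairs $X_s=(v_s,q_s)$, holomorphic on $\Omega$ and given by an explicit recursion, such that*
$$\mu_\Pi\Big(X-\sum_{s=1}^{N-1}X_sh^s\Big)\le C^NN!\,|h|^N\qquad(N\ge1,\ u\in\mathcal U). \tag{4}$$
*Optimal truncation therefore leaves an error $O(e^{-c|u|})$. If $h\psi$ is even in $h$, then $X_s=0$ for odd $s$.*

**(c) Summability.** *If $\theta=0$, then $\sum X_sh^s$ is uniformly Borel summable in the positive direction, with sum $X$.*

**(d) Coefficient functions.** *We have $W=A\,Y(\zeta)+hB\,Y'(\zeta)$, with $A$ and $B$ independent of $Y$. On $\Pi\cap\{|\zeta|\le\rho'\}$ they have power series expansions with remainder bounds as in (4), where $C$ also depends on $\rho'$. These series are Borel summable if $\theta=0$. If $h\psi$ is even in $h$, the series for $A$ is even with constant term $1$, and that for $B$ is odd.*

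The factor $N!$ in (4) cannot be replaced by $(N!)^\sigma$ with $\sigma<1$ (§4.4). No integrability condition on $\psi/\sqrt P$ is needed.

For the next theorem, let $f$ and $g$ in (1) depend on a parameter $t$ near $0\in\mathbb R^d$. Suppose that $f_0=f|_{t=0}$ has a zero of order $m$ at $z_0$. Its Stokes lines are the $m+2$ curves $\operatorname{Im}\int_{z_0}^z\sqrt{f_0}=0$ issuing from $z_0$.

**Theorem 2.** *Suppose that each of these lines stays in $\mathbb C$, meets no further zero, and tends to a pole of $f_0\,dz^2$ of order at least two, possibly at $\infty$. Suppose that the following functions are holomorphic in $z$ and jointly continuous in $(z,t)$:*

- *$f$ and $g$, near $z_0$;*
- *$f/f_0$ and $g/f_0$, near every other point of the lines, including their end points.*

*Then, for small $t$, a Liouville transformation takes (1) to (2). The hypotheses of Theorem 1 hold with $\theta=0$, with $h\psi$ even in $h$, and with $\rho,M$ independent of $t$. The image of $\Pi$ contains a fixed neighbourhood of $z_0$, and the arms run to the poles. Thus the reduction is Borel summable uniformly in $t$, however the zero splits.*

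For polynomials $f,g$ of degree at most $\deg f_0$ that depend continuously on $t$, the only condition is that no Stokes line from $z_0$ hits another zero of $f_0$.

Theorem 3, on Dunster's setting, is stated in §6.

## 3. Two linear problems

The constants $C,c>0$ may change from line to line. In §§3–4 they depend only on $m,\theta,\rho,M$. By (A3), the coefficients of $P$ are bounded, and $|P|\asymp\langle\zeta\rangle^m$ on and outside $\Gamma$. Define
$$Lv=2Pv'+P'v,\qquad T_h(v,q)=Lv+q-\tfrac12h^2v'''.$$

**Lemma 4.** *Let $\Omega$ be simply connected, and let $\Gamma$ be as in (A3). Let $E\subset\Omega$ be a domain containing $\Gamma$ and its interior, in which each $\zeta$ is joined to $\Gamma$ by a path of length at most $C\langle\zeta\rangle$. For every $R$ holomorphic on $\Omega$, the equation $T_0X=R$ has a unique holomorphic solution $X=\mathcal SR$ on $\Omega$. Moreover,*
$$\mu_E(\mathcal SR)\le C|R|_{m,E},$$
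*and $\mathcal S$ preserves holomorphic dependence on parameters.*

*Proof.* Away from the zeros of $P$, the equation reads
$$(\sqrt P\,v)'=\frac{R-q}{2\sqrt P}. \tag{5}$$
A solution that is holomorphic on and inside $\Gamma$ extends to $\Omega$, because the equation is regular outside $\Gamma$ and the solution has no monodromy around $\Gamma$.

*Uniqueness.* If $R=0$, the same argument shows that $v$ is entire. By (5), $v\to0$ at infinity. Hence $v=0$ and $q=0$.

*Existence.* Fix $\zeta_0\in\Gamma$. Near $\Gamma$ put
$$\tilde v=P^{-1/2}\Big(\gamma+\int_{\zeta_0}^\zeta\frac{R-\tilde q}{2\sqrt P}\Big).$$
For odd $m$, take $\tilde q=0$ and $\gamma=-\frac14\oint_\Gamma R/\sqrt P$, with the loop starting at $\zeta_0$. For even $m$, take $\gamma=0$ and
$$\tilde q=\frac{\zeta^{m/2-1}}{2\pi i}\oint_\Gamma\frac R{\sqrt P},\qquad\text{where }\sqrt P\sim\zeta^{m/2}.$$
In both cases $\tilde v$ is single-valued near $\Gamma$.

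Cauchy's integral splits it as $\tilde v=v+v_-$. Here $v$ is holomorphic on and inside $\Gamma$, while $v_-$ is holomorphic on and outside $\Gamma$ and vanishes at $\infty$. The identity $Lv_-=R-\tilde q-Lv$ shows that $Lv_-$ is entire. It is $O(\zeta^{m-2})$, so it is a polynomial of degree at most $m-2$. Take $q=\tilde q+Lv_-$. These formulas preserve holomorphic dependence on parameters.

*Bounds.* Normalise $|R|_{m,E}=1$. Then $|\tilde v|\le C$ on $\Gamma$, and the Cauchy integral for $v_-$ gives $|q|\le C$.

Take a shortest segment from the zero set of $P$ to $\Gamma$. Its midpoint has distance at least $1/(2\rho)$ from $\Gamma$, so the Cauchy integral bounds $v$ there. The half of the segment ending on $\Gamma$ stays at distance at least $1/(2\rho)$ from the zeros. Integrate (5) along this half, then along $\Gamma$, then outside $\Gamma$ along the given paths. This gives $|v|\le C\langle\zeta\rangle$ in $E$, on and outside $\Gamma$. The equation then gives $|v'|\le C$ there. Inside $\Gamma$, use the maximum principle. ∎

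We need one classical fact [S2], [O2, Ch. 6]. For a fixed monic $P$ and fixed $u$, the equation $h^2Y''=PY$ has solutions with
$$y_\pm\sim P^{-1/4}e^{\pm u\xi_j},\qquad y_\pm'\sim\pm u\sqrt P\,y_\pm \tag{6}$$
as $\zeta\to\infty$ in closed subsectors of $S_j(u)$.

If $\ell=\ell(u)>0$, then $\ell=|u|\cos(|\arg u|+\theta)$. So, by (A2), the far part of arm $j$ lies in such a subsector. Put
$$\kappa=|u|/\ell\ge1,\qquad\text{so that}\qquad\kappa|h|=1/\ell,$$
and
$$\|X\|_E=\mu_E(X)+|h|\,|v''|_{m/2,E}+|h|^2|v'''|_{m,E}.$$
We omit $E$ when $E=\Pi$. Let $\mathscr B$ be the Banach space of holomorphic $R$ on $\Pi$ that are continuous on $\overline\Pi$ and have $|R|_m<\infty$. Let $\mathscr X$ be the Banach space of pairs with $\|X\|<\infty$ and with $v,\dots,v'''$ continuous on $\overline\Pi$.

**Lemma 5.** *If $\ell_0$ is large and $u\in\mathcal U$, then $T_h:\mathscr X\to\mathscr B$ is invertible and $\|T_h^{-1}\|\le C\kappa$.*

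*Proof. Step 1: an a priori estimate.* Let $X\in\mathscr X$. Put $R=T_hX$, $G=T_0X$ and $\mu=\mu_\Pi(X)$. On a side of $\Pi$, consider the bounded function
$$p=G/P=2v'+(P'/P)v+q/P.$$
We have $\partial_\xi=P^{-1/2}\partial_\zeta$ and $\partial_\xi^2=P^{-1}\partial_\zeta^2-\frac12P'P^{-2}\partial_\zeta$. Therefore
$$p_\xi=2P^{-1/2}v''+O(\mu),\qquad p_{\xi\xi}=2v'''/P+O(\mu),$$
since the two terms containing $v''$ cancel in the second formula. Hence
$$p-\tfrac14h^2p_{\xi\xi}=k,\qquad |k|\le C(|R|_m+|h|^2\mu).$$

No nonzero combination of $e^{\pm2u\xi}$ is bounded on the side. Thus, integrating along the side,
$$p(\xi)=u\int_{-\infty}^\xi e^{-2u(\xi-\eta)}k(\eta)\,d\eta+u\int_\xi^{\infty}e^{-2u(\eta-\xi)}k(\eta)\,d\eta .$$
Each exponential has modulus at most $e^{-2\ell s}$, where $s$ is the arc length from $\xi$ to $\eta$. So $|p|\le\kappa\sup|k|$ and $|hp_\xi|\le2\kappa\sup|k|$. It follows that
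$$|G|_m+|h|\,|v''|_{m/2}\le C\kappa(|R|_m+|h|^2\mu)+C|h|\mu, \tag{7}$$
where the suprema on the left are, for now, taken over $\partial\Pi$.

By (A4), $|\zeta-\zeta_*|\asymp\langle\zeta\rangle$ on $\Pi$. The functions $G/(\zeta-\zeta_*)^m$ and $(v'')^2/(\zeta-\zeta_*)^m$ are bounded and holomorphic on $\Pi$. By the Phragmén–Lindelöf principle, (7) holds with suprema over $\Pi$.

Lemma 4, with $\Omega=E=\Pi$, gives $\mu\le C|G|_m$. Since $\kappa|h|^2\le\ell_0^{-2}$ and $|h|\le\ell_0^{-1}$, the terms containing $\mu$ in (7) can be absorbed. Finally, $h^2v'''=2(G-R)$. We obtain
$$\|X\|\le C\kappa\,|T_hX|_m. \tag{8}$$

*Step 2: existence.* Fix $u$ and $R\in\mathscr B$. No uniformity is needed in this step. Consider the vector space
$$V=\{(v,q,\tau):\ v\text{ holomorphic on }\Pi,\ \tau\in\mathbb C,\ T_h(v,q)=\tau R\}.$$
Its dimension is $3+(m-1)+1=n+1$. By variation of constants, $v,\dots,v'''$ extend continuously to $\overline\Pi$. We claim that one linear condition on $V$ suffices to make $\|(v,q)\|$ finite on arm $j$.

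The equation is
$$v'''-4u^2Pv'-2u^2P'v=F,\qquad F=-2u^2(\tau R-q)=O(\zeta^m).$$
Rescale $y_\pm$ in (6) to have Wronskian $1$. The homogeneous solutions are spanned by $y_-^2$, $y_-y_+$ and $y_+^2$. Increase $x_0$ if necessary, and fix $\zeta_1$ on the cross-cut $x=x_0$ of the arm. A particular solution is
$$v_*=\tfrac12y_-^2\int_{\zeta_1}^\zeta y_+^2F-y_-y_+\int_{\zeta_1}^\zeta y_-y_+F-\tfrac12y_+^2\int_\zeta^\infty y_-^2F .$$

The graphs of the convex combinations of $b_j^\pm$ are $\theta$-paths that fill the arm. Integrating along the cross-cut and these paths shows that the three integrals are, respectively,
$$O(e^{2u\xi_j}),\qquad O(\zeta^{m/2+1}),\qquad O(e^{-2u\xi_j}).$$
The last integral is independent of the path, since cross-sections of the arm grow at most linearly in $x$.

For $i=0,1,2$, formula (6) gives $(y_\pm^2)^{(i)}=O(\zeta^{(i-1)m/2}e^{\pm2u\xi_j})$. Cauchy's estimate in a slightly larger sector gives $(y_-y_+)^{(i)}=O(\zeta^{-m/2-i})$. In $v_*'$ and $v_*''$, the terms that come from differentiating the integrals cancel. Hence
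$$v_*=O(\zeta),\qquad v_*'=O(1),\qquad v_*''=O(\zeta^{m/2}),$$
and the equation gives $v_*'''=O(\zeta^m)$. The functions $y_-^2$ and $y_-y_+$ satisfy the same bounds. So it suffices that the coefficient of $y_+^2$ in $v-v_*$ vanishes. This is one linear condition on $V$, as claimed.

There are $n$ arms and $\dim V=n+1$. Hence some nonzero $(v,q,\tau)\in V$ has $(v,q)\in\mathscr X$. By (8), $\tau\ne0$. Dividing by $\tau$ solves $T_hX=R$. ∎

## 4. Proof of Theorem 1

Put $r=h\psi$. Formula (3) maps solutions to solutions precisely when
$$\varphi'^2(P+q)(\varphi)-\tfrac12h^2\{\varphi,\zeta\}=P+r,$$
where $\{\varphi,\zeta\}=\varphi'''/\varphi'-\frac32(\varphi''/\varphi')^2$. For $\varphi'\ne0$, this is equivalent to
$$\Phi(X):=\varphi'^4(P+q)(\varphi)-\tfrac12h^2\varphi'\varphi'''+\tfrac34h^2\varphi''^2-\varphi'^2(P+r)=0.$$

Expanding $\varphi=\zeta+v$ gives $\Phi(X)=T_hX-r+\mathcal N(X)$, with $\mathcal N(0)=0$. The function $\langle\zeta\rangle^{-m}\mathcal N$ is a polynomial in the coefficients of $q$ and in
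$$\frac v{\langle\zeta\rangle},\quad v',\quad\frac{hv''}{\langle\zeta\rangle^{m/2}},\quad\frac{h^2v'''}{\langle\zeta\rangle^m},\quad\frac r{\langle\zeta\rangle^m}.$$
This polynomial has bounded coefficients and no terms of degree less than two. Thus, on any set $E$, if $\|X\|_E$, $\|\tilde X\|_E$ and $|r|_{m,E}$ are at most $\varepsilon\le1$, then
$$|\mathcal N(X)-\mathcal N(\tilde X)|_{m,E}\le C\varepsilon\|X-\tilde X\|_E. \tag{9}$$

### 4.1. Approximate solutions

Define $X^0=0$ and
$$X^{k+1}=X^k-\mathcal S\Phi(X^k)=\mathcal S\big(r+\tfrac12h^2(v^k)'''-\mathcal N(X^k)\big). \tag{10}$$
These pairs are holomorphic on $\Omega\times\{|h|<1/\rho\}$ and vanish at $h=0$. By induction, $X^{k+1}-X^k$ is divisible by $h^{k+1}$. So is $\Phi(X^k)=T_0(X^k-X^{k+1})$.

Let $X_s$ be the coefficient of $h^s$ in $X^k$, for any $k\ge s$. If $r$ is even in $h$, then so is every $X^k$.

We claim that, with $C,c$ independent of $N\ge1$,
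$$\|X^N\|\le C|h|,\qquad|\Phi(X^N)|_m\le C|h|\,(N|h|/c)^N\qquad(|h|\le c/N). \tag{11}$$

For $0\le k\le N+1$, let $E_k\subset\Omega$ be the union of the open discs with centres $\zeta\in\overline\Pi$ and radii
$$\rho^{-1}\Big(1-\frac k{N+2}\Big)\langle\zeta\rangle^{-m/2}.$$
Lemma 4 applies to every $E_k$ with the same constant. Put $\mu_k=\mu_{E_k}(X^k)$. Cauchy's estimates for $(v^k)'$ give
$$|h|\,|(v^k)''|_{m/2,E_{k+1}}\le CN|h|\mu_k,\qquad|h|^2|(v^k)'''|_{m,E_{k+1}}\le CN^2|h|^2\mu_k .$$
For $|h|\le c/N$ and small $c$, we therefore have $\|X^k\|_{E_{k+1}}\le2\mu_k$. As long as $\mu_k\le\frac12$, (9) and (10) yield
$$\mu_{k+1}\le C_1|h|+C(c^2+|h|+\mu_k)\mu_k .$$
For small $c$, induction gives $\mu_k\le2C_1|h|$ for all $k\le N$.

This proves the first bound in (11), and also $|\Phi(X^N)|_m\le C|h|$. The function $\Phi(X^N)/h$ vanishes to order $N$ at $h=0$, so Schwarz's lemma gives the second bound.

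### 4.2. The exact solution, and parts (b) and (c)

For $u\in\mathcal U$, define on $\mathscr X$
$$\Psi(X)=X-T_h^{-1}\Phi(X)=T_h^{-1}(r-\mathcal N(X)).$$
Choose $c_0$ small and then $\ell_0$ large. Since $\kappa|h|<1/\ell_0$, we have $|r|_m\le c_0/\kappa$. By Lemma 5 and (9), $\Psi$ has Lipschitz constant at most $\frac12$ on the ball $\|X\|\le c_0/\kappa$. For large $\ell_0$, this ball contains every $X^N$ occurring in (11), and also the closed ball of radius $|h|$ about $X^1$. Moreover,
$$\|\Psi(X^1)-X^1\|\le C\kappa|h|^2\le|h|/2.$$

Hence $\Psi$ maps the latter ball into itself. It has a fixed point $X$ there, with $\Phi(X)=0$ and $\|X\|\le C|h|$. In particular $|\varphi'-1|\le\frac12$. The norms for different $h\ne0$ are equivalent, and $T_h$ is polynomial in $h$. So the iterates of $\Psi$ starting at $X^1$ are holomorphic in $u$, and so is their limit $X$.

For $|h|\le c/N$, the contraction property and (11) give
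$$\|X-X^N\|\le2\|T_h^{-1}\Phi(X^N)\|\le C(N|h|/c)^N. \tag{12}$$
Cauchy's estimates in $h$, applied to (11), give $\mu_\Pi(X_s)\le C(s/c)^s$ and
$$\mu_\Pi\Big(X^N-\sum_{s<N}X_sh^s\Big)\le C(N|h|/c)^N\qquad(|h|\le c/(2N)).$$
Since $N^N\le e^NN!$, this proves (4) for $|h|\le c/(2N)$. If $|h|>c/(2N)$, then $X$ and each $X_sh^s$ with $s<N$ are separately bounded by $C(2N|h|/c)^N$. So (4) holds in that case too, and (b) is proved.

If $\theta=0$, then $\mathcal U$ is the half-plane $\operatorname{Re}u>\ell_0$. The Nevanlinna–Sokal theorem [So] applies to any holomorphic function satisfying bounds of the form (4) on such a half-plane. It states that the Borel transform, here $\sum X_s\tau^{s-1}/(s-1)!$, converges near $0$. It also states that this transform continues, with exponential growth, to a neighbourhood of $[0,\infty)$ of fixed width, and that its Laplace transform is the given function. The bounds depend only on $C$ and $\ell_0$. Applying this to $v/\langle\zeta\rangle$, $v'$ and the coefficients of $q$ proves (c).

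### 4.3. Parts (a) and (d)

Since $\Phi(X)=0$, the map (3) takes solutions to solutions. Direct differentiation shows that it preserves Wronskians, so it is an isomorphism.

On arm $j$ we have $\frac n2|\arg\zeta-2\pi j/n|\le\theta+o(1)$. Also $|\arg\varphi-\arg\zeta|\le C|h|$ for large $\zeta$. On the other hand,
$$\tfrac\pi2-|\arg u|-\theta\ge\cos(|\arg u|+\theta)>\ell_0|h|.$$
For large $\ell_0$, the map $\varphi$ therefore sends the far part of the arm into a closed subsector of $S_j(u)$, and $\varphi\to\infty$ there. Now (6), applied to $P+q$, proves (a).

For (d), let $\mathsf a(\sigma)$ and $\mathsf b(\sigma)$ solve $y_{\sigma\sigma}=(P+q)(\zeta+h\sigma)\,y$, with initial data $(1,0)$ and $(0,1)$ at $\sigma=0$. They are entire in $(\sigma,\zeta,h,q)$, and
$$Y(\zeta+h\sigma)=\mathsf a\,Y(\zeta)+h\,\mathsf b\,Y'(\zeta).$$
Take
$$A=(1+v')^{-1/2}\mathsf a(v/h),\qquad B=(1+v')^{-1/2}\mathsf b(v/h).$$

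For bounded $\zeta$, the argument $v/h$ is bounded, and so are $A$ and $B$. Replace $X$ by $X^{N+1}$ in these formulas and decrease $c$. By (11), the resulting functions are holomorphic and uniformly bounded on $|h|\le c/N$. Their Taylor coefficients of order $s\le N$ do not depend on $N$. By (12), they differ from $A$ and $B$ by at most $C(N|h|/c)^N$. The argument following (12) now gives the remainder bounds and summability.

The parity statement follows from the symmetry $(\sigma,h)\mapsto(-\sigma,-h)$. This proves Theorem 1. ∎

### 4.4. Sharpness

Take $P=\zeta^2$, $\Pi=\{|\operatorname{Im}\zeta^2|<\frac12\}$, $\Omega=\{|\operatorname{Im}\zeta^2|<\frac34\}$ and $r=\epsilon h^2/(1+\zeta^4)$, with $|\epsilon|\le1$.

Suppose that (4) held with $(N!)^\sigma$ in place of $N!$. Cauchy's estimate in $\epsilon$ would then bound $\partial_\epsilon q_s|_{\epsilon=0}$ by $C^s(s!)^\sigma$. The $\epsilon$-derivative of the formal solution solves $T_hX=h^2/(1+\zeta^4)$, and
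$$T_h(\zeta^{4l-1},0)=8l\,\zeta^{4l}-\tfrac12h^2(4l-1)(4l-2)(4l-3)\zeta^{4l-4}.$$
Comparing Taylor coefficients at $\zeta=0$ gives
$$\partial_\epsilon q_{2l+2}\big|_{\epsilon=0}=(-1)^l\frac{(4l)!}{64^l\,(l!)^2}.$$
The modulus is at least $64^{-l}(2l)!$. Hence $\sigma\ge1$.

## 5. Proof of Theorem 2

For small $\varepsilon>0$, define the star-shaped domain
$$\Sigma_\varepsilon=\{|\zeta|<\varepsilon\}\cup\bigcup_j\{|\arg\zeta-2\pi j/n|<\varepsilon\}.$$

*Step 1: the coordinate at $t=0$.* Define $z(\zeta)$ by $\int_{z_0}^z\sqrt{f_0}=\frac2n\zeta^{n/2}=:\xi$. This map is conformal near $0$, and it sends the rays $\arg\zeta=2\pi j/n$ to the Stokes lines.

We use the local forms of a quadratic differential at a pole [St]. At a double pole there is a local coordinate $s=e^{-\gamma\xi}$, and $\operatorname{Re}\gamma>0$ because the line tends to the pole. At a pole of order $k>2$ we have $\xi\sim\gamma s^{1-k/2}$. In both cases $z$ extends to large $\xi$ in a sector about the positive axis, and tends to the pole there. So $z(\zeta)$ extends to a locally injective map on some $\Sigma_{3\varepsilon}$. Its image lies in as small a neighbourhood of the closed Stokes lines as we wish.

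With $w=z'(\zeta)^{1/2}W$, equation (1) becomes
$$h^2W''=(\zeta^m+r_t+h^2g_t)W,\qquad r_t=z'^2(f-f_0),\quad g_t=z'^2g-\tfrac12\{z,\zeta\}.$$
Since $z'^2f_0=\zeta^m$, the hypotheses give $|r_t|_{m,\Sigma_{3\varepsilon}}\to0$ as $t\to0$. They also give $|z'^2g|\le C\langle\zeta\rangle^m$.

The chain rule for the Schwarzian gives
$$\{z,\zeta\}=-\zeta^m\{\xi,z\}/f_0+\{\xi,\zeta\}.$$
At each end point, $\{\xi,z\}\,dz^2$ has at most a double pole, so $\{\xi,z\}/f_0$ is bounded there. Also $\{\xi,\zeta\}=O(\zeta^{-2})$. Hence $|g_t|_{m,\Sigma_{3\varepsilon}}\le C$.

*Step 2: the coordinate for small $t$.* Apply Lemma 4 and (9) with $h=0$, $P=\zeta^m$, $r=r_t$ and $E=\Omega=\Sigma_{3\varepsilon}$. For small $t$, the map $X\mapsto\mathcal S(r_t-\mathcal N(X))$ is a contraction of a small ball. Its fixed point $(v_t,q_t)$ tends to $0$ in the norm $\mu_E$. The function $\chi=\zeta+v_t$ satisfies
$$\chi'^2P_t(\chi)=\zeta^m+r_t,\qquad P_t=\zeta^m+q_t.$$

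For $\omega\in\Sigma_{2\varepsilon}$, the disc of radius $c\langle\omega\rangle$ about $\omega$ lies in $\Sigma_{3\varepsilon}$, and $\zeta\mapsto\omega-v_t(\zeta)$ contracts it. So $\chi$ has a holomorphic right inverse on $\Sigma_{2\varepsilon}$, with derivative uniformly close to $1$. By Cauchy's estimates, the Schwarzian of this inverse is bounded on $\Sigma_\varepsilon$.

Take $\omega$ as the new variable and rename it $\zeta$. We obtain (2) on $\Omega=\Sigma_\varepsilon$, with $P=P_t$, $\psi=h\psi_t(\zeta)$ and $|\psi_t|\le M\langle\zeta\rangle^m$.

*Step 3: the polygon.* Let $\Pi_0=\{|\operatorname{Im}\frac2n\zeta^{n/2}|<\delta\}$, with $\delta$ small compared with $\varepsilon$. Its closure lies in $\Sigma_{\varepsilon/2}$. Mark a point on each side, and take the horizontal trajectories of $P_t$ through these points.

As $t\to0$, we have $P_t/\zeta^m\to1$ uniformly on $|\zeta|\ge1$. Normalise the branches $\xi_j$ for $P_t$ to agree with those for $\zeta^m$ at a fixed point. For small $t$, they then have inverses on $\{x\ge2,\ |y|\le2\delta\}$, with values in $\Sigma_{\varepsilon/2}$.

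The compact arcs of our trajectories between these half-strips converge in $C^1$ to those for $t=0$. Once inside a half-strip, a trajectory continues as a horizontal line at a height near $\pm\delta$. So the trajectories bound a polygon $\Pi_t\subset\Sigma_{\varepsilon/2}$ that satisfies (A1) and (A2) with $\theta=0$.

For (A3), take $\Gamma$ to be a small fixed circle. The bounded part of $\Pi_t$ is $C^1$-close to that of $\Pi_0$, and the horizontal path to a point $\zeta$ in an arm has length $O(|\zeta|)$. For (A4), note that $\Sigma_\varepsilon$ contains a disc of radius $c\langle\zeta\rangle$ about each point of $\Sigma_{\varepsilon/2}$, and take $\zeta_*=e^{\pi i/n}$. Thus $\rho$ can be chosen independently of $t$. ∎

## 6. Two turning points

We now use the notation and standing assumptions of [D]. Thus $u>0$, and $f(a,z)$ has two real zeros that merge at $a=a_0$. Olver's variable gives (2) with $P=\zeta^2-\alpha^2$ and $\psi=h\hat\psi(\alpha,\zeta)$.

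The solutions $w_1,\dots,w_4$ are recessive at singularities $x_1,\dots,x_4$, which correspond to $\zeta=i\infty,+\infty,-i\infty,-\infty$. They are normalised by
$$w_2=w_1+w_3,\qquad w_4=e^{\lambda\pi i}w_1+e^{-\lambda\pi i}w_3. \tag{13}$$
The integer ambiguity in $\lambda$ is fixed by $\lambda+\frac12-\frac12u\alpha^2\to0$. One sets $b=\frac12u\hat\alpha^2=\lambda+\frac12$.

Dunster's coefficient functions are defined by $w_j=\mathcal AY_j+\mathcal B\,\partial_\zeta Y_j$, where
$$Y_{1,3}=e^{\mp(2b-1)\pi i/4}\,U(b,\mp i\sqrt{2u}\,\zeta),\qquad Y_{2,4}=\frac{\sqrt{2\pi}}{\Gamma(b+\frac12)}\,U(-b,\pm\sqrt{2u}\,\zeta).$$
For any $b$, these four functions satisfy (13) with $\lambda=b-\frac12$ [D, (3.5)].

On progressive paths from $x_1$ to $x_2$ there are Liouville–Green expansions [D, §2]
$$w_{j}=k_{N,j}f^{-1/4}\exp\Big\{\pm u\xi+\sum_{s<N}(\pm1)^s\hat E_su^{-s}\Big\}\{1+O(u^{-N})\}. \tag{14}$$
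Here the upper sign is for $j=1$, the lower sign is for $j=2$, and $\xi=\int_\alpha^\zeta\sqrt P$. The hypothesis [D, (4.22)] is that
$$\frac{K_{N,1}}{K_{N,2}}:=\frac{\sqrt{2\pi}\,(b/e)^b}{\Gamma(b+\frac12)}\,\frac{k_{N,1}}{k_{N,2}}$$
has the form $l_0\exp\{\sum_{s=1}^{N-1}l_su^{-s}\}\{1+O(u^{-N})\}$.

We do not assume this. We use Dunster's assumption that progressive paths join the $x_j$ cyclically, in the following quantitative form.

> **(H)** These paths bound a quadrilateral $\Pi$ for which the hypotheses of Theorem 1 hold, with $\theta,\rho,M$ independent of $a$. The side from $x_1$ to $x_2$ meets the segment $[0,\rho e^{\pi i/4}]$.

The slope bound and the uniform margins in (H) are not spelled out in [D]. The growth condition $\hat\psi=O(\zeta^2)$ is weaker than the conditions imposed there at the $x_j$. For $a$ near $a_0$, the construction in §5 gives (H) with $\theta=0$ whenever Theorem 2 applies.

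**Theorem 3.** *Assume (H). Statements (i) and (ii) hold uniformly in $a$, including $a=a_0$.*

**(i)** *For a normalising constant $\Lambda(u,a)$,*
$$\mathcal A=\Lambda\Big(\frac{\zeta^2-\alpha^2}f\Big)^{1/4}A,\qquad\mathcal B=\Lambda\Big(\frac{\zeta^2-\alpha^2}f\Big)^{1/4}\frac Bu .$$
*The quantities $\hat\alpha^2-\alpha^2$, $A-1$ and $B/u$ have expansions in $u^{-2},u^{-4},\dots$, with coefficients holomorphic at the turning points. On bounded parts of $\Pi$, the remainder after the terms of order less than $N$ is at most $C^NN!\,u^{-N}$. If $\theta=0$, these quantities are the Borel sums of their expansions.*

**(ii)** *There are constants $l_s(a)$ such that*
$$\frac{K_{N,1}}{K_{N,2}}=i\,e^{u(\hat\alpha^2\ln\hat\alpha-\alpha^2\ln\alpha)}\exp\Big\{\sum_{s<N,\ s\text{ odd}}\frac{l_s(a)}{u^s}\Big\}\{1+O(u^{-N})\}.$$
*Here $0\ln0=0$, and the same branch of $\ln\hat\alpha$ is used in $b^b$.*

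**(iii)** *For $f=z^2-a^2$ and $g=-1/(1+z^4)$, the hypothesis [D, (4.22)] fails at $a=0$.*

*Proof.* (i) Here $q$ is a constant in $\zeta$, and $q=O(u^{-2})$. Form $Y_1,\dots,Y_4$ with $b=\frac12u(\alpha^2-q)$. By Theorem 1(a), the functions
$$(d\zeta/dz)^{-1/2}(\varphi')^{-1/2}Y_j(\varphi) \tag{15}$$
solve (1), are recessive at $x_j$, and satisfy (13) with $\lambda=b-\frac12$.

Since $\operatorname{Re}b>-\frac12$ for large $u$, the functions $Y_1$ and $Y_3$ are independent. The relations (13) determine $w_1,w_2,w_3$ up to one common factor, and they determine $\lambda$ modulo integers. The integer is the prescribed one because $uq\to0$. Hence $\hat\alpha^2=\alpha^2-q$, and each $w_j$ equals (15) times a common constant $\Lambda$. Now apply Theorem 1(b)–(d).

(ii) Put
$$\Xi(\zeta,\beta)=\tfrac12\zeta\sqrt{\zeta^2-\beta}-\tfrac12\beta\ln\big(\zeta+\sqrt{\zeta^2-\beta}\big),$$
so that $\xi=\Xi(\zeta,\alpha^2)+\frac12\alpha^2\ln\alpha$. Let $\zeta_0$ be a point where the side meets the segment in (H). It is bounded, and bounded away from $\pm\alpha$.

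Near $\zeta_0$, the Liouville–Green expansions of the parabolic cylinder functions [D, (3.27), (3.29)] give
$$\frac{Y_1}{Y_2}=\frac{i\,\Gamma(b+\frac12)}{\sqrt{2\pi}\,(b/e)^b}\exp\Big\{2u\,\Xi(\zeta,\hat\alpha^2)+u\hat\alpha^2\ln\hat\alpha+2\sum_{s<N,\ s\text{ odd}}\frac{e_s}{u^s}\Big\}\{1+O(u^{-N})\}.$$
The coefficients $e_s$ are holomorphic in $(\zeta,\hat\alpha^2)$. These expansions remain valid for complex $\hat\alpha^2=\alpha^2+O(u^{-2})$, because strictly progressive paths stay progressive under this perturbation.

By (15), $w_1/w_2=(Y_1/Y_2)(\varphi)$. Compare this with (14) at $\zeta_0$. We obtain the formula in (ii), with the last exponent replaced by
$$2u\{\Xi(\varphi(\zeta_0),\hat\alpha^2)-\Xi(\zeta_0,\alpha^2)\}+2\sum_{s<N,\ s\text{ odd}}\frac{e_s(\varphi(\zeta_0),\hat\alpha^2)-\hat E_s(\zeta_0)}{u^s}.$$
Both $\varphi(\zeta_0)-\zeta_0$ and $\hat\alpha^2-\alpha^2$ have uniform expansions in $u^{-2},u^{-4},\dots$. By Taylor's theorem, this exponent has a uniform expansion in $u^{-1},u^{-3},\dots$.

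(iii) Take the plane cut along the four rays $z^4\le-1$. For small $a$, the standing assumptions of [D] hold, with $\zeta=z$ and $\alpha=a$. At $a=0$, condition (H) holds with the domains of §4.4.

Evaluating $T_0X_2=g$ at $\zeta=0$ gives $q_2=-1$. So $\hat\alpha^2=u^{-2}+O(u^{-4})$, and (ii) yields
$$\frac{K_{N,1}}{K_{N,2}}=i\Big(1-\frac{\ln u}u+O(u^{-1})\Big).$$
This is not of the form $l_0\{1+O(u^{-1})\}$. ∎

**Remark.** Away from the turning points, Dunster's formulas [D, (4.9), (4.10)] express $\mathcal A$ and $\mathcal B$ in terms of $K_{N,1}$ and $K_{N,2}$, up to the singularities. Part (ii) supplies their ratio uniformly through coalescence, and its logarithmic factor cancels in those formulas. The remaining term $u\{\Xi(\zeta,\hat\alpha^2)-\Xi(\zeta,\alpha^2)\}$ grows like $\ln\zeta$ unless $\hat\alpha=\alpha$, so it must stay in the exponent for unbounded $\zeta$. This is why (i) is stated on bounded sets. The representation (3) and the bound (4) hold on all of $\Pi$.
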